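\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}
\title[Polar actions on complex hyperbolic spaces: a short proof]{A short proof of the classification of polar actions on complex hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using linear algebra in $\C^{1,n}$, we give a short proof of the classification of polar actions on complex hyperbolic spaces due to D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and Kollross.
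\end{abstract}

\maketitle

\section{Introduction and main results}

Let a connected Lie group act properly by isometries on a Riemannian manifold. A \emph{section} is a complete connected immersed submanifold that intersects all orbits and is perpendicular to them at each of its points. The action is \emph{polar} if it has a section. Two actions are \emph{orbit equivalent} if some isometry carries the orbits of one onto the orbits of the other.

Polar actions were classified up to orbit equivalence by Dadok~\cite{Da85} in the linear case, by Wu~\cite{Wu92} on real hyperbolic spaces, and by Podest\`a and Thorbergsson~\cite{PT99} on complex projective spaces. On the complex hyperbolic space $\C H^n$, Berndt and Tamaru~\cite{BT07} settled the case of cohomogeneity one, Kollross~\cite{K11} that of reductive algebraic groups, and Berndt and D\'{\i}az-Ramos the cases of homogeneous foliations~\cite{BD12} and of $n=2$~\cite{BD13}. The full classification is due to D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and Kollross~\cite{DDK}. Their examples have since been extended to Damek-Ricci spaces~\cite{K20}, and polar homogeneous foliations are now known on all noncompact symmetric spaces of rank one~\cite{DL26}. However, we are not aware of another proof of the full classification on $\C H^n$. The purpose of this article is to give a short one.

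Fix a restricted root space decomposition
\[
\g{su}(1,n)=\g{g}_{-2\alpha}\oplus\g{g}_{-\alpha}\oplus(\g{k}_0\oplus\g{a})\oplus\g{g}_\alpha\oplus\g{g}_{2\alpha}.
\]
Here $\g{a}$ and $\g{g}_{2\alpha}$ are lines, and the connected group $K_0$ with Lie algebra $\g{k}_0$ acts on $\g{g}_\alpha\cong\C^{n-1}$ as $U(n-1)$; see \S\ref{subsec:CHn}. For a real subspace $\g{w}\subset\g{g}_\alpha$, we write $\g{w}^\perp$ for its orthogonal complement in $\g{g}_\alpha$. A real subspace $\g{s}$ of a Hermitian vector space is \emph{totally real} if $i\g{s}\perp\g{s}$ for the real part of the Hermitian form.

\begin{theoremA}[\cite{DDK}]
A connected subgroup of $U(1,n)$ acts polarly on $\C H^n$ if its Lie algebra has one of the following forms:
\begin{enumerate}[{\rm (i)}]
\item $\g{q}\oplus\g{so}(1,k)$, where $0\leq k\leq n$ and $\g{q}$ is the Lie algebra of a connected group $Q\subset U(n-k)$ whose action on $\C^{n-k}$ is polar with a totally real section;
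\item $\g{q}\oplus\g{b}\oplus\g{w}\oplus\g{g}_{2\alpha}$, where $\g{b}\in\{0,\g{a}\}$, $\g{w}\subset\g{g}_\alpha$ is a real subspace, and $\g{q}$ is the Lie algebra of a connected group $Q\subset K_0$ that preserves $\g{w}$ and whose action on $\g{w}^\perp$ is polar with a totally real section.
\end{enumerate}
Up to orbit equivalence, there are no other nontrivial polar actions on $\C H^n$.
\end{theoremA}

Transitive actions count as nontrivial. We also determine when two actions in this list are equivalent.

\begin{theoremB}[cf.~\cite{DDK}]
Two actions as in Theorem~A, with data indexed by $1$ and $2$, are orbit equivalent exactly in the following cases:
\begin{enumerate}[{\rm (a)}]
\item both are of type {\rm (i)}, $k_1=k_2=k$, and an element of $U(n-k)$ maps the $Q_1$-orbits in $\C^{n-k}$ onto the $Q_2$-orbits;
\item both are of type {\rm (ii)}, $\g{b}_1=\g{b}_2$, and an element of $K_0$ maps $\g{w}_1$ onto $\g{w}_2$ and the $Q_1$-orbits in $\g{w}_1^\perp$ onto the $Q_2$-orbits in $\g{w}_2^\perp$.
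\end{enumerate}
\end{theoremB}

The statement in \cite{DDK} does not specify that the orbit equivalence between $Q_1$ and $Q_2$ is unitary. In (b) such a proviso is necessary; see Remark~\ref{rem:unitary}.

Most of the work in \cite{DDK} concerns groups that fix a point at infinity. There one chooses an orbit of minimum type and analyzes five possible shapes of its tangent space by means of bracket computations. Two ideas replace this analysis. First, we put the Lie algebra in a normal form \emph{before} using polarity: either it is graded by the root spaces, or the group acts isometrically on $\C^{n-1}$ and has an affine subspace as an orbit. Second, we work with the \emph{largest} connected group having the given orbits. A section is a real subspace $S\subset\C^{1,n}$, and a Killing field $X$ is perpendicular to it when $\langle XS,S\rangle=0$. So, to identify the largest group, we only need to check this linear condition on a bigger Lie algebra. We also prove that sections are totally real by the maximum principle, where \cite{DDK} uses a result on the normal holonomy of K\"ahler submanifolds. Apart from basic Lie theory, our proof of Theorem~A quotes three classical results, all of them also used in \cite{DDK}: the list of totally geodesic submanifolds of $\C H^n$, the first properties of sections, and the Karpelevich-Mostow theorem.

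From \cite{DDK} we keep the examples, the division into two cases, the central role of totally real sections, the device of enlarging the Lie algebra by its projections, and the idea behind the second half of Lemma~\ref{lemma:Z}. Lifting to $\C^{n+1}$ is the method of \cite{PT99} for $\C P^n$, and was applied to isoparametric hypersurfaces of $\C H^n$ in \cite{DDS17}. Lemma~\ref{lemma:full}(b) is a variant of Dadok's splitting of sections \cite[Theorem~4]{Da85}. The facts on subgroups in \S\ref{subsec:subgroups} are essentially known; we give both references and proofs.

Section~\ref{sec:preliminaries} contains the linear model, the normal forms, and the proof that sections are totally real. The examples are checked in Section~\ref{sec:examples}. Sections~\ref{sec:tg} and~\ref{sec:parabolic} treat the two cases of the classification, and Theorems~A and~B are deduced in Section~\ref{sec:proof}.

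\section{Preliminaries}\label{sec:preliminaries}

\subsection{The linear model of complex hyperbolic space}\label{subsec:CHn}

Let $V=\C^{1,n}$ have basis $e_0,\dots,e_n$ and Hermitian form $(v,w)=-v_0\bar w_0+\sum_{j\geq1}v_j\bar w_j$. Orthogonality refers to $\langle\cdot,\cdot\rangle=\operatorname{Re}(\cdot,\cdot)$. We write $V=\C^{1,k}\oplus\C^{n-k}$, where $\C^{1,k}$ is spanned by $e_0,\dots,e_k$. The points of $\C H^n$ are the complex lines $[v]$ spanned by negative vectors, and we put $o=[e_0]$. The group $U(1,n)$ induces the identity component of the isometry group. The kernel of its action consists of the scalars, whose Lie algebra we denote by $\g{z}$. If $\langle v,v\rangle=-1$, we identify $T_{[v]}\C H^n$ with $(\C v)^\perp$. The Killing field of $X\in\g{u}(1,n)$ is then given by the projection of $Xv$ onto $(\C v)^\perp$.

A complete connected totally geodesic submanifold of $\C H^n$ is congruent under $U(1,n)$ to the standard $\C H^k$ or $\R H^k$ for some $k$ \cite[\S2.5]{CG74}. Thus it is either complex of positive dimension, or totally real. In the latter case it is the set $[S]$ of lines spanned by the negative vectors of a totally real subspace $S\subset V$, and its tangent space at $[v]$, $v\in S$, is $S\cap v^\perp$. If $o\in[S]$, we take $S=\R e_0\oplus T_o[S]$. Since $\langle Xv,v\rangle=0$ and $S$ is spanned by its negative vectors,
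\begin{equation}\label{eq:perp}
\text{the Killing field of $X$ is perpendicular to $[S]$}\iff\langle XS,S\rangle=0.
\end{equation}

Let $E=\C^{n-1}$ be the span of $e_2,\dots,e_n$. For $a,c\in\C$ and $x\in E$ we write
\[
(a,x,c)=a\,\frac{e_0+e_1}{\sqrt2}+x+c\,\frac{e_0-e_1}{\sqrt2}.
\]
In these coordinates the Hermitian form is $(x,x')-a\bar c'-c\bar a'$. For $T\in\g{u}(E)$ and $u\in E$, define elements of $\g{u}(1,n)$ by
\begin{equation}\label{eq:operators}
\begin{aligned}
T(a,x,c)&=(0,Tx,0), & B(a,x,c)&=(a,0,-c),\\
N_u(a,x,c)&=((x,u),cu,0),\qquad & Z(a,x,c)&=(ic,0,0).
\end{aligned}
\end{equation}
Then $\g{a}=\R B=\g{so}(1,1)$, $\g{g}_{2\alpha}=\R Z$, and $u\mapsto N_u$ identifies $E$ with $\g{g}_\alpha$. The algebra $\g{k}_0$ agrees with $\g{u}(E)$ modulo $\g{z}$, so from now on we replace $\g{k}_0$ by $\g{u}(E)$ and $K_0$ by $U(E)$. Put $\g{g}_0=\g{z}\oplus\g{k}_0\oplus\g{a}$. The stabilizer of the null line $\infty=\C(1,0,0)$ has Lie algebra $\g{g}_0\oplus\g{g}_\alpha\oplus\g{g}_{2\alpha}$, and
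\begin{equation}\label{eq:brackets}
[T+tB,N_u]=N_{Tu+tu},\qquad [T+tB,Z]=2tZ,\qquad [N_u,N_{u'}]=2\langle iu,u'\rangle Z,
\end{equation}
while $[T,B]=[N_u,Z]=0$. The group $AN$ with Lie algebra $\g{a}\oplus\g{g}_\alpha\oplus\g{g}_{2\alpha}$ is simply transitive on $\C H^n$. By \eqref{eq:operators}, the Killing field of $X=T+tB+N_u+sZ$ takes the value
\begin{equation}\label{eq:value}
\bigl(t+\tfrac{i}{2}s\bigr)e_1+\tfrac{1}{\sqrt2}\,u\in\C e_1\oplus E=T_o\C H^n
\end{equation}
at $o$. Finally, the map $\C H^n\to E$, $[a,x,c]\mapsto x/c$, sends this Killing field to the vector field $y\mapsto Ty+ty+u$. In this way the stabilizer of $\infty$ acts on $E$ by similarities.

\subsection{Polar actions}\label{subsec:polar}

Let $H$ act polarly with section $\Sigma$. Then $\Sigma$ is totally geodesic and, for $p\in\Sigma$, the representation of the isotropy group $H_p$ on the normal space $\nu_p(H\cdot p)$ is polar with section $T_p\Sigma$; see \cite[Theorems~3.2 and~4.6]{PT87} or \cite[\S1.1]{Go22}. In particular,
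\begin{equation}\label{eq:slice}
\nu_p(H\cdot p)=H_p\cdot T_p\Sigma .
\end{equation}
Hence every normal vector of every orbit is tangent to one of the sections $h\Sigma$, $h\in H$, and a normal vector at $p$ that is fixed by $H_p$ is tangent to all sections through $p$.

Given a polar action on $\C H^n$, the elements of $U(1,n)$ that preserve each orbit form a closed subgroup. Its identity component contains the scalars, and has the same orbits and sections as the given action. We call a group obtained in this way a \emph{full polar group}. It suffices to consider these groups, and we may conjugate them freely in $U(1,n)$.

\begin{lemma}\label{lemma:full}
Let $H$ be a full polar group with a totally real section $[S]$.
\begin{enumerate}[{\rm (a)}]
\item If $\tilde{\g{h}}\supset\g{h}$ is a subalgebra of $\g{u}(1,n)$ and $\langle\tilde{\g{h}}S,S\rangle=0$, then $\tilde{\g{h}}=\g{h}$.
\item If $P$ is a self-adjoint complex linear endomorphism of $V$ that commutes with $H$, then $PS\subset S$.
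\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\tilde{\g{h}}$ is $\Ad(H)$-invariant, \eqref{eq:perp} shows that its Killing fields are perpendicular to all the sections $h[S]$. By \eqref{eq:slice} they are tangent to all orbits, so their flows lie in $H$.

(b) Let $v\in S$ with $\langle v,v\rangle=-1$. The function $[w]\mapsto-\langle Pw,w\rangle/\langle w,w\rangle$ is $H$-invariant, so its gradient at $[v]$ is normal to the orbit and fixed by $H_{[v]}$. It is therefore tangent to $[S]$. This gradient is $2(Pv+\langle Pv,v\rangle v)$, whence $Pv\in S$. Such vectors $v$ span $S$.
\end{proof}

\subsection{The structure of connected groups of isometries}\label{subsec:subgroups}

Polarity plays no role in this subsection. For the first result, see also \cite{Al75} and \cite{DS02}.

\begin{lemma}\label{lemma:affine}
A connected Lie group $\Gamma$ of isometries of a Euclidean space $F$ has an orbit that is an affine subspace.
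\end{lemma}

\begin{proof}
The Lie algebra of $\Gamma$ consists of Killing fields $y\mapsto Ty+u$. The constant ones form an invariant subspace $W$, and the orbits in $F$ are the preimages of the orbits of the induced group of isometries of $F/W$. By induction on the dimension we may assume $W=0$. Then $-\tr(TT')$ is an $\Ad(\Gamma)$-invariant inner product on the Lie algebra. If the fields $T_jy+u_j$ form an orthonormal basis, the function $\sum_j\lvert T_jy+u_j\rvert^2$ is therefore $\Gamma$-invariant. Being the squared norm of an affine map, it attains its minimum, and does so exactly on an affine subspace parallel to $\bigcap_j\ker T_j$. This affine subspace is invariant and all the fields are constant on it. So $\Gamma$ acts on it as a connected group of translations.
\end{proof}

The first half of the next proof follows Di Scala and Leistner \cite[\S3]{DSL11}; see also \cite{CG74}. Groups that fix $\infty$ were studied through their action on $E$ by Galaev~\cite{Ga04}. We use the Karpelevich-Mostow theorem \cite{Ka53}, \cite[Theorem~6]{Mo55}: a semisimple subalgebra of a real semisimple Lie algebra is invariant under some Cartan involution.

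\begin{proposition}\label{prop:forms}
After conjugation in $U(1,n)$, a subalgebra $\g{h}\subset\g{u}(1,n)$ containing $\g{z}$ has one of the following forms:
\begin{enumerate}[{\rm (I)}]
\item $\g{h}\subset\g{u}(1,k)\oplus\g{u}(n-k)$ for some $k\in\{0,\dots,n\}$, and the projection $\g{h}_1$ of $\g{h}$ to $\g{u}(1,k)$ is $\g{u}(1,k)$ or $\R i\oplus\g{so}(1,k)$;
\item $\g{h}\subset\g{z}\oplus\g{k}_0\oplus\g{g}_\alpha\oplus\g{g}_{2\alpha}$;
\item $\g{h}=(\g{h}\cap\g{g}_0)\oplus\g{w}\oplus\g{r}$, where $\g{w}\subset\g{g}_\alpha$ and $\g{r}\subset\g{g}_{2\alpha}$ are not both zero, and $B+T\in\g{h}$ for some $T\in\g{k}_0$.
\end{enumerate}
In case {\rm (III)}, the $\g{k}_0$-components of the elements of $\g{h}$ preserve $\g{w}$.
\end{proposition}

\begin{proof}
Suppose that $\g{h}$ preserves no complex null line. Then every invariant complex subspace $W$ is nondegenerate, because $W\cap W^\perp$ is invariant and null. So $V$ is an orthogonal sum of irreducible subspaces, and we may assume that the one containing negative vectors is $\C^{1,k}$. If $k=0$ we have (I), so let $k\geq1$. Write $\g{h}_1=\R i\oplus\g{h}'$ with $\g{h}'\subset\g{su}(1,k)$. An irreducible Lie algebra of traceless complex matrices is semisimple. Hence we may assume $\g{h}'=(\g{h}'\cap\g{k})\oplus\g{m}$ with $\g{m}\subset\g{p}$, where $\g{su}(1,k)=\g{k}\oplus\g{p}$ is the Cartan decomposition at $o$. Identify $\g{p}$ with $\C^k$ by $X\mapsto Xe_0$. As a Lie triple system, $\g{m}$ is complex or totally real. It spans $\C^k$ over $\C$, since $\C e_0\oplus\C\g{m}$ is invariant. So we may assume $\g{m}=\C^k$ or $\g{m}=\R^k$. In both cases $[\g{m},\g{m}]$ is the whole normalizer of $\g{m}$ in $\g{k}\cong\g{u}(k)$. Thus $\g{h}'=[\g{m},\g{m}]\oplus\g{m}$ is $\g{su}(1,k)$ or $\g{so}(1,k)$, and we have (I).

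Now suppose that $\g{h}$ preserves a null line, say $\infty$. If (II) fails, $\g{h}$ contains an element $B+T+N_u+sZ$. By \eqref{eq:brackets}, conjugation by $\Exp N_y$ with $y=(\id+T)^{-1}u$ removes its $\g{g}_\alpha$-component, and a further conjugation by an element of $\Exp\R Z$ removes its $\g{g}_{2\alpha}$-component. So we may assume $B+T\in\g{h}$. The eigenvalues of $\ad(B+T)$ on $\g{g}_0$, $\g{g}_\alpha$ and $\g{g}_{2\alpha}$ have real parts $0$, $1$ and $2$, respectively. Hence the invariant subspace $\g{h}$ is the sum of its intersections with these three spaces. This is (III), unless $\g{h}\subset\g{g}_0$, in which case we have (I) with $k=1$. The last assertion follows from \eqref{eq:brackets}.
\end{proof}

\subsection{Sections are totally real}

\begin{proposition}\label{prop:real}
The sections of a nontrivial polar action on $\C H^n$ are totally real.
\end{proposition}

\begin{proof}
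Let $H$ be the full polar group, with $\g{h}$ as in Proposition~\ref{prop:forms}. Suppose that a section is complex of positive dimension. By \eqref{eq:slice}, all orbits are then complex submanifolds of positive codimension.

We claim that $H$ preserves a positive semidefinite Hermitian form $\beta\neq0$ on $V$. In case (II), take $\beta(v,v)=\lvert c\rvert^2$. In the other cases it suffices to find a nonzero invariant positive definite complex subspace, and to take the squared norm of the projection onto it. In case (I), the orbit $H\cdot o$ is $\C H^k$ or $\R H^k$, so $k<n$ and we take $\C^{n-k}$. In case (III), \eqref{eq:value} shows that $T_o(H\cdot o)$ is $\R e_1\oplus\g{w}$ or $\C e_1\oplus\g{w}$. So $\g{w}$ is a proper complex subspace of $E$, and $\g{w}^\perp\subset E\subset V$ is invariant by \eqref{eq:operators}. This proves the claim.

Let $v$ be a negative vector with $\beta(v,v)>0$. Choose $\lambda>0$ so that $v$ is null for the invariant form $(\cdot,\cdot)+\lambda\beta$. This form is positive definite on the hyperplane $w_0=0$. Hence, in suitable complex affine coordinates on the chart $w_0=1$, its null lines form a round sphere or a point. This set contains the connected complex submanifold $H\cdot[v]$, which must be a point by the maximum principle. Since such points $[v]$ are dense, the action is trivial, a contradiction.
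\end{proof}

\section{The examples}\label{sec:examples}

Let $\g{b}\in\{0,\g{a}\}$, let $\g{w}\subset E$ be a real subspace, and let $L\subset AN$ be the closed connected subgroup with Lie algebra $\g{l}=\g{b}\oplus\g{w}\oplus\g{g}_{2\alpha}$. By \eqref{eq:value}, the normal space of $L\cdot o$ at $o$ is
\begin{equation}\label{eq:nu}
\nu=\g{w}^\perp\ \text{ if }\g{b}=\g{a},\qquad \nu=\R e_1\oplus\g{w}^\perp\ \text{ if }\g{b}=0.
\end{equation}
The following computation serves for both directions of Theorem~A.

\begin{lemma}\label{lemma:l}
We have $\langle Xv,v'\rangle=0$ for all $X\in\g{l}$ and $v,v'\in\R e_0\oplus\nu$.
\end{lemma}

\begin{proof}
Write $X=tB+N_u+sZ$, $v=(a,x,c)$ and $v'=(a',x',c')$. Since $a,c,a',c'$ are real, \eqref{eq:operators} gives
\[
\langle Xv,v'\rangle=t(ca'-ac')+c\langle u,x'\rangle-c'\langle x,u\rangle.
\]
Here $u\in\g{w}$ and $x,x'\in\g{w}^\perp$. Moreover, $t=0$ if $\g{b}=0$, while $a=c$ and $a'=c'$ if $\g{b}=\g{a}$.
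\end{proof}

\begin{theorem}\label{th:examples}
The groups $H$ listed in Theorem~A act polarly on $\C H^n$.
\end{theorem}

\begin{proof}
The group $Q$ is compact, as it acts properly with a fixed point, and so $H$ is closed. Joining an arbitrary point to a nearest point of $H\cdot o$, we see that every orbit meets $\exp_o(\nu_o(H\cdot o))$. By \eqref{eq:perp}, it is therefore enough to find a totally real subspace $\g{t}\subset\nu_o(H\cdot o)$ that meets all $H_o$-orbits in $\nu_o(H\cdot o)$, and such that $S=\R e_0\oplus\g{t}$ satisfies $\langle\g{h}S,S\rangle=0$. Let $\g{s}$ be a totally real section for $Q$.

In case (i), $H_o=SO(k)\times Q$ and $\nu_o(H\cdot o)=i\R^k\oplus\C^{n-k}$. Take $\g{t}=\R ie_1\oplus\g{s}$, or $\g{t}=\g{s}$ if $k=0$. Then $\langle\g{so}(1,k)S,S\rangle=0$, because $\langle Xe_0,ie_1\rangle=0$ for real matrices $X$. In case (ii), $H=QL$, $H_o=Q$ and $\nu_o(H\cdot o)=\nu$. Take $\g{t}=\g{s}$ if $\g{b}=\g{a}$, and $\g{t}=\R e_1\oplus\g{s}$ if $\g{b}=0$. Then $\langle\g{l}S,S\rangle=0$ by Lemma~\ref{lemma:l}. In both cases $\langle\g{q}S,S\rangle=\langle\g{q}\g{s},\g{s}\rangle=0$.
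\end{proof}

\section{Actions with an invariant totally geodesic subspace}\label{sec:tg}

\begin{theorem}\label{th:tg}
Let $H$ be a full polar group acting nontrivially, with $\g{h}$ of the form {\rm (I)}. Then $H$ has the same orbits as a group listed in Theorem~A.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:real} there is a totally real section $[S]$. Lemma~\ref{lemma:full}(b), applied to the projection onto $\C^{n-k}$, gives $S=S_1\oplus\g{s}$ with $S_1\subset\C^{1,k}$ and $\g{s}\subset\C^{n-k}$. Let $\g{q}$ be the projection of $\g{h}$ to $\g{u}(n-k)$. Then
\[
\langle\g{h}_1S,S\rangle=\langle\g{h}S_1,S_1\rangle=0,\qquad
\langle\g{q}S,S\rangle=\langle\g{h}\g{s},\g{s}\rangle=0,
\]
so $\g{h}=\g{h}_1\oplus\g{q}$ by Lemma~\ref{lemma:full}(a). The connected group $Q$ with Lie algebra $\g{q}$ is the identity component of $H\cap U(n-k)$, and hence compact. Any $x\in\C^{n-k}$ is the second component of a negative vector, which some element of $H$ moves into $S$. Thus $\g{s}$ meets $Q\cdot x$, and $\g{s}$ is a totally real section for $Q$.

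If $\g{h}_1=\R i\oplus\g{so}(1,k)$, which includes the case $k=0$, then $\g{h}=\g{z}\oplus\g{q}\oplus\g{so}(1,k)$ and the action is of type (i). Otherwise $H=U(1,k)\times Q$ with $k\geq1$, and $Q$ contains the scalars of $U(n-k)$ because $\g{z}\subset\g{h}$. Take $\g{b}=\g{a}$ and $\g{w}=E\cap\C^{1,k}$. Then $\g{w}^\perp=\C^{n-k}$, and the group $L\subset U(1,k)$ of Section~\ref{sec:examples} is transitive on $\C H^k$. So, for $g\in U(1,k)$ and a negative vector $z\in\C^{1,k}$, we have $gz=\lambda\ell z$ with $\ell\in L$ and $\lvert\lambda\rvert=1$. It follows that $[gz+qx]=[\ell z+\bar\lambda qx]$ for all $q\in Q$. Hence $H$ has the same orbits as $QL$, which is of type (ii).
\end{proof}

\section{The parabolic case}\label{sec:parabolic}

In this section $H$ is a full polar group acting nontrivially, with $\g{h}$ of the form (II) or (III). Its sections are totally real by Proposition~\ref{prop:real}.

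\begin{theorem}\label{th:parabolic}
After conjugation, $\g{h}=\g{z}\oplus\g{q}\oplus\g{b}\oplus\g{w}\oplus\g{g}_{2\alpha}$, with $\g{q}$, $\g{b}$ and $\g{w}$ as in Theorem~A{\rm (ii)}.
\end{theorem}

We first account for the last summand.

\begin{lemma}\label{lemma:Z}
We have $Z\in\g{h}$.
\end{lemma}

\begin{proof}
In case (II), $Z$ commutes with $H$. If $[S]$ is a section, Lemma~\ref{lemma:full}(b) gives $iZS\subset S$. Hence $ZS\subset iS$, which is orthogonal to $S$. Now apply Lemma~\ref{lemma:full}(a) to $\g{h}+\R Z$.

In case (III), suppose $\g{r}=0$. Then there is a nonzero $u\in\g{w}$, and $\g{w}$ is totally real by \eqref{eq:brackets}. By \eqref{eq:value}, $T_o(H\cdot o)=\R e_1\oplus\g{w}$, so $iu$ and $ie_1$ are normal vectors. Choose a section $[S]$ through $o$ that is tangent to $iu$. The group $H_o$ fixes the direction $e_1$ of the geodesic from $o$ to $\infty$, and therefore fixes the tangent vector $ie_1$. So $S$ contains both $iu$ and $ie_1$. But $N_u\in\g{h}$ and $\langle N_u(ie_1),iu\rangle=-\lvert u\rvert^2/\sqrt2\neq0$, which contradicts \eqref{eq:perp}.
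\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:parabolic}]
In case (III), $\g{w}$ is already defined, and we put $\g{b}=\g{a}$. In case (II) we put $\g{b}=0$. Here $H$ acts on $E$ by isometries. By Lemma~\ref{lemma:affine}, after conjugation by some $\Exp N_y$, which acts on $E$ as a translation, the orbit of $0\in E$ is a real linear subspace $\g{w}$. The fields $y\mapsto Ty+u$ induced by $\g{h}$ are tangent to this orbit. Hence the vectors $u$ that occur are exactly those of $\g{w}$, and each $T$ that occurs preserves $\g{w}$.

In both cases, let $\g{l}=\g{b}\oplus\g{w}\oplus\g{g}_{2\alpha}$. Since $Z\in\g{h}$, the projection of $\g{h}$ to $\g{a}\oplus\g{g}_\alpha\oplus\g{g}_{2\alpha}$ is $\g{l}$. The projection $\g{q}$ of $\g{h}$ to $\g{k}_0$ is a subalgebra that preserves $\g{w}$. Therefore
\[
\tilde{\g{h}}=\g{h}+\g{l}=\g{z}\oplus\g{q}\oplus\g{l}
\]
is a subalgebra, and $\nu_o(H\cdot o)$ is the space $\nu$ in \eqref{eq:nu}. If $[S]$ is a section through $o$, then $S\subset\R e_0\oplus\nu$, so $\langle\g{l}S,S\rangle=0$ by Lemma~\ref{lemma:l}. Lemma~\ref{lemma:full}(a) now yields $\g{h}=\tilde{\g{h}}$.

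The connected group $Q$ with Lie algebra $\g{q}$ is the identity component of $H\cap U(E)$, and hence compact. As $L$ acts freely, $H_o$ equals $Q$ up to scalars. So $Q$ acts polarly on $\nu$, with the totally real section $T_o[S]$. If $\g{b}=0$, this section contains the fixed vector $e_1$. In either case, $T_o[S]\cap\g{w}^\perp$ is a totally real section for the action of $Q$ on $\g{w}^\perp$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~A]
The listed actions are polar by Theorem~\ref{th:examples}. Conversely, a nontrivial polar action has the same orbits as a full polar group. Conjugate its Lie algebra into one of the forms of Proposition~\ref{prop:forms}, and apply Theorem~\ref{th:tg} or Theorem~\ref{th:parabolic}.
\end{proof}

For Theorem~B, we divide the actions into four classes according to the geometry of their orbits. By a \emph{line} we now mean a complete geodesic of $\C H^n$.

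\begin{lemma}\label{lemma:classes}
Let $H$ be a group listed in Theorem~A.
\begin{enumerate}[{\rm (1)}]
\item In case {\rm (i)} with $k=0$, all orbits are compact and $o$ is the only fixed point.
\item In case {\rm (i)} with $k\geq1$, $H\cdot o$ is the only orbit containing a line, and it is totally real.
\item In case {\rm (ii)} with $\g{b}=\g{a}$, $H\cdot o$ is the only orbit containing a line, and it is not totally real.
\item In case {\rm (ii)} with $\g{b}=0$, each orbit has $\infty$ as its unique limit point at infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fixed vectors of $Q$ form a complex subspace of a totally real section, so they vanish.

(2) We have $H\cdot o=\R H^k$. A line in an orbit has constant distance from $\R H^k$. Both its endpoints thus lie in the ideal boundary of $\R H^k$, so it is contained in $\R H^k$.

(3) The orbit $H\cdot o$ contains the line $\Exp(\g{a})\cdot o$, and $\C e_1\subset T_o(H\cdot o)$. Let $\pi\colon E\to\g{w}^\perp$ be the orthogonal projection. For $v=(a,x,c)$ with $\langle v,v\rangle=-1$, put
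\[
\delta([v])=\lvert c\rvert\,\lvert\pi(x/c)\rvert=\lvert\pi(\bar cx)\rvert/\lvert c\rvert .
\]
This function is $H$-invariant by \eqref{eq:operators}. On $\exp_o(\nu)$ it equals $\lvert x\rvert$, so it vanishes only on $H\cdot o$. A line has the form $v(t)=e^tv_++e^{-t}v_-$. Along it, $c$ is a linear combination of $e^{t}$ and $e^{-t}$, and $\pi(\bar cx)$ is a combination of $e^{2t}$, $1$ and $e^{-2t}$. Suppose that $\delta$ is a positive constant on the line. Then $\pi(\bar cx)=O(e^{\lvert t\rvert})$, so $\pi(\bar cx)$ is constant. Hence $\lvert c\rvert$ is a nonzero constant, which is impossible.

(4) The orbits are closed, noncompact, and contained in horospheres centered at $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
For $j=1,2$ write $H_j=L_jQ_j$, where $L_j=SO^0(1,k_j)$ in case (i) and $L_j$ is as in Section~\ref{sec:examples} in case (ii). Put $\g{v}_j=\C^{n-k_j}$ or $\g{v}_j=\g{w}_j^\perp$, respectively.

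Assume (a) or (b), and extend the given unitary map by the identity to an element of $U(1,n)$. It conjugates $L_1$ to $L_2$, and maps the $Q_1$-orbits in $\exp_o(\nu_o(H_1\cdot o))$ onto the $Q_2$-orbits in $\exp_o(\nu_o(H_2\cdot o))$. These two submanifolds meet all orbits of $H_1$ and $H_2$, respectively, so we have an orbit equivalence.

Conversely, let $\phi$ be an orbit equivalence. Like any isometry of $\C H^n$, it is holomorphic or antiholomorphic. So both actions belong to the same class of Lemma~\ref{lemma:classes}. We first find a real linear bijection $\psi\colon\g{v}_1\to\g{v}_2$ that maps $Q_1$-orbits onto $Q_2$-orbits and either preserves or conjugates all Hermitian products.

In classes (1)--(3) we have $\phi(H_1\cdot o)=H_2\cdot o$, and after composing with an element of $H_2$ we may assume $\phi(o)=o$. By the slice theorem, $\phi_*$ maps the orbits of $(H_1)_o$ in $\nu_o(H_1\cdot o)$ onto those of $(H_2)_o$ in $\nu_o(H_2\cdot o)$. In class (3), these normal spaces are the $\g{v}_j$. In classes (1) and (2), the $\g{v}_j$ are their maximal complex subspaces, and $k_j=\dim H_j\cdot o$, so $k_1=k_2$. We take $\psi=\phi_*\vert_{\g{v}_1}$.

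In class (4), $\phi$ fixes $\infty$. It therefore induces a map $y\mapsto\lambda\psi(y)+y_0$ of $E$, with $\lambda>0$ and $\psi$ unitary or antiunitary. This map sends the sets $\g{w}_1+Q_1\cdot y$ onto the sets $\g{w}_2+Q_2\cdot y'$, where $y\in\g{v}_1$ and $y'\in\g{v}_2$. Since $Q_2$ is compact, a set of the latter kind is an affine subspace only if $Q_2$ fixes $y'$. Taking $y=0$, we see that $\psi(\g{w}_1)=\g{w}_2$ and that $Q_2$ fixes the $\g{v}_2$-component of $y_0$. Projecting to $\g{v}_2$ now gives $\psi(Q_1\cdot y)=Q_2\cdot\psi(y)$ for all $y\in\g{v}_1$.

If $\psi$ conjugates Hermitian products, we correct it as follows. The compact connected group $Q_1$ has an automorphism $\sigma$ that inverts a maximal torus, its Chevalley involution. Composition with $\sigma$ conjugates the character of every representation. Define a skew-symmetric endomorphism $J$ of $\g{v}_1$ by $\langle Jx,y\rangle=\langle ix,y\rangle$. It commutes with $Q_1$, and on each eigenspace of $J^2$ it is zero or a multiple of an orthogonal complex structure. (These eigenspaces form the K\"ahler angle decomposition of \cite{DDK}.) Comparing characters on each eigenspace, regarded as a real or a complex representation accordingly, we obtain an orthogonal map $\tau$ of $\g{v}_1$ with $\tau J=-J\tau$ and $\tau q=\sigma(q)\tau$ for all $q\in Q_1$. It permutes the $Q_1$-orbits and conjugates Hermitian products, and we replace $\psi$ by $\psi\tau$.

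Thus we may assume that $\psi$ preserves Hermitian products. Two families of vectors with the same Gram matrix differ by a unitary map, so $\psi$ extends to an element of $U(n-k)$ or $U(E)$, respectively. This gives (a) or (b).
\end{proof}

\begin{remark}\label{rem:unitary}
Let $E=\C^2\oplus\C^4$ and $\g{w}_1^\perp=\g{w}_2^\perp=\C^2\oplus\R^4$. The groups $Q_1=U(2)\times(SO(2)\times SO(2))$ and $Q_2=(U(1)\times U(1))\times SO(4)$ act polarly on this space with totally real sections. A Euclidean isometry interchanging $\C^2$ and $\R^4$ matches their orbits. No unitary map does so, because it would have to preserve $\C^2$. Hence the corresponding actions on $\C H^7$ are not orbit equivalent.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al75} D.~V.~Alekseevskii, Homogeneous Riemannian spaces of negative curvature, \emph{Math.\ USSR-Sb.} \textbf{25} (1975), 87--109.

\bibitem{BD12} J.~Berndt, J.~C.~D\'{\i}az-Ramos, Homogeneous polar foliations of complex hyperbolic spaces, \emph{Comm.\ Anal.\ Geom.} \textbf{20} (2012), 435--454.

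\bibitem{BD13} J.~Berndt, J.~C.~D\'{\i}az-Ramos, Polar actions on the complex hyperbolic plane, \emph{Ann.\ Global Anal.\ Geom.} \textbf{43} (2013), 99--106.

\bibitem{BT07} J.~Berndt, H.~Tamaru, Cohomogeneity one actions on noncompact symmetric spaces of rank one, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{359} (2007), 3425--3438.

\bibitem{CG74} S.~S.~Chen, L.~Greenberg, Hyperbolic spaces, \emph{Contributions to analysis}, Academic Press, New York, 49--87 (1974).

\bibitem{Da85} J.~Dadok, Polar coordinates induced by actions of compact Lie groups, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{288} (1985), 125--137.

\bibitem{DDK} J.~C.~D\'{\i}az-Ramos, M.~Dom\'{\i}nguez-V\'azquez, A.~Kollross, Polar actions on complex hyperbolic spaces, \emph{Math.\ Z.} \textbf{287} (2017), 1183--1213; arXiv:1208.2823.

\bibitem{DDS17} J.~C.~D\'{\i}az-Ramos, M.~Dom\'{\i}nguez-V\'azquez, V.~Sanmart\'{\i}n-L\'opez, Isoparametric hypersurfaces in complex hyperbolic spaces, \emph{Adv.\ Math.} \textbf{314} (2017), 756--805.

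\bibitem{DL26} J.~C.~D\'{\i}az-Ramos, J.~M.~Lorenzo-Naveiro, Polar homogeneous foliations on symmetric spaces of rank one, arXiv:2606.27912.

\bibitem{DS02} A.~J.~Di~Scala, Minimal homogeneous submanifolds in Euclidean spaces, \emph{Ann.\ Global Anal.\ Geom.} \textbf{21} (2002), 15--18.

\bibitem{DSL11} A.~J.~Di~Scala, T.~Leistner, Connected subgroups of $SO(2,n)$ acting irreducibly on $\R^{2,n}$, \emph{Israel J.\ Math.} \textbf{182} (2011), 103--121; arXiv:0806.2586.

\bibitem{Ga04} A.~S.~Galaev, Classification of connected holonomy groups of pseudo-K\"ahlerian manifolds of index~2, arXiv:math/0405098.

\bibitem{Go22} C.~Gorodski, Topics in polar actions, arXiv:2208.03577.

\bibitem{Ka53} F.~I.~Karpelevich, Surfaces of transitivity of semisimple group of motions of a symmetric space, \emph{Doklady Akad.\ Nauk SSSR} \textbf{93} (1953), 401--404.

\bibitem{K11} A.~Kollross, Duality of symmetric spaces and polar actions, \emph{J.\ Lie Theory} \textbf{21} (2011), 961--986.

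\bibitem{K20} A.~Kollross, Polar actions on Damek-Ricci spaces, arXiv:2008.02606.

\bibitem{Mo55} G.~D.~Mostow, Some new decomposition theorems for semi-simple groups, \emph{Mem.\ Amer.\ Math.\ Soc.} \textbf{14} (1955), 31--54.

\bibitem{PT87} R.~Palais, C.-L.~Terng, A general theory of canonical forms, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{300} (1987), 771--789.

\bibitem{PT99} F.~Podest\`a, G.~Thorbergsson, Polar actions on rank-one symmetric spaces, \emph{J.\ Differential Geom.} \textbf{53} (1999), 131--175.

\bibitem{Wu92} B.~Wu, Isoparametric submanifolds of hyperbolic spaces, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{331} (1992), 609--626.

\end{thebibliography}
\end{document}
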